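\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{Unknotting Sequences from a Side View}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader proved that a quasipositive knot lies in an unknotting sequence of a
torus knot exactly when its unknotting number and slice genus agree. We give a
short proof, based on one observation: a closed braid with one component can be
positioned so that, seen from the side, it has the shadow of a torus knot.
\end{abstract}

\maketitle

\section{Introduction}

The unknotting number $u(K)$ of a knot $K$ is the least number of crossing
changes that make $K$ trivial. The slice genus $g_*(K)$ is the least genus of a
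smooth oriented surface in the $4$-ball bounded by $K$. A crossing change alters
each of these numbers by at most one, and neither distinguishes a knot from its
mirror image. For coprime positive integers $p,q$, the torus knot $T(p,q)$ is
the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^q$, and Kronheimer and
Mrowka \cite{KM} showed that
\begin{equation}
u(T(p,q))=g_*(T(p,q))=\tfrac12(p-1)(q-1).
\label{milnor}
\end{equation}
This is the Milnor conjecture. It is the only deep result that we use.

A braid is quasipositive if it is a product of conjugates of the generators
$\sigma_i$, and a knot is quasipositive if it is the closure of such a braid. An
unknotting sequence for a knot $L$ is a sequence of knots
$$L=K_r,\ K_{r-1},\ \ldots,\ K_0$$
in which $u(K_i)=i$ for all $i$ and neighbours differ by one crossing change. If
$K$ occurs in such a sequence, then $L$ is said to be unknotted via $K$. The
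purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Baader \cite{Ba}]
A quasipositive knot $K$ satisfies $u(K)=g_*(K)$ if and only if some torus knot
can be unknotted via $K$.
\end{theorem}

Our proof also names the torus knot. If $u(K)=g_*(K)$ and $K$ is the closure of
a quasipositive braid drawn with $n$ strands and $c$ crossings, then $T(n,nc+1)$
will do.

\begin{example}
The knot $5_2$ has $u=g_*=1$ and is the closure of the quasipositive braid
$\sigma_1^2(\sigma_1\sigma_2\sigma_1^{-1})\sigma_2$, with $n=3$ and $c=6$. Hence
$T(3,19)$ can be unknotted via $5_2$.
\end{example}

The `if' direction takes one line, as in \cite{Ba}. Along an unknotting sequence
$K_r,\ldots,K_0$ of a torus knot, the slice genus falls from $r$ to $0$ in $r$
steps of size at most one, by (\ref{milnor}), so $g_*(K_i)=i=u(K_i)$ for all
$i$. The `only if' direction comes from the next lemma. We prove the lemma in
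Section~2 and finish with a count in Section~3. The writhe of a braid diagram is
the sum of the signs of its crossings; it depends only on the conjugacy class of
the braid.

\begin{lemma}
Let $D$ be a braid diagram with $n$ strands, $c$ crossings and writhe $w$, whose
closure is a knot $K$. Let $q\geq nc$ be a positive integer coprime to $n$. Then
a diagram of $K$ can be obtained from the standard diagram of $T(n,q)$ by
switching exactly $\frac12(q(n-1)-w)$ crossings.
\end{lemma}

Statements of this kind, with an unspecified $q$, are known. Baader \cite{Ba}
first passes to a positive braid and then turns it into a torus knot by an
induction over the strands, with winding moves, a conjugation and an isotopy at
each stage. Lamm \cite[Theorem~1.3]{La} and Manturov \cite{Ma} showed that every
knot arises from a torus braid by switching crossings. Etnyre and Golla
\cite[Lemmas~3.6 and~3.7]{EG} reach $T(n,kn+1)$ by inserting squares of
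generators. The count in Section~3 would also derive Theorem~1 from the results
of Lamm or of Etnyre and Golla. Their proofs conjugate the braid to normalize
its permutation, expand the remaining pure braid in generators of the pure braid
group, and show how to fit each generator into a full twist.

The contribution of this note is a proof that needs none of these steps and no
induction: we use the diagram of the torus knot as a height function for $D$.
Oscillating height functions have been used before to parametrize knots, for
example by Koseleff and Pecker \cite{KP} and by Soret and Ville \cite{SV}, who
tune a frequency to suit given crossings. Here we move the crossings to suit the
height function.

\section{From braids to torus knots}

Closed braids lie in the solid torus $\R^2\times S^1$, with coordinates
$(x,y,t)$, where $t\in[0,1]$ and the levels $t=0$ and $t=1$ are identified. We
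draw diagrams in the $(x,t)$-plane, and the strand with the larger $y$ passes
over.

\begin{proof}[Proof of Lemma~1]
Let $E$ be the braid diagram $(\sigma_1\cdots\sigma_{n-1})^q$. Both $D$ and $E$
close up to knots. In each of them, label the strands by $j\in\Z/n\Z$ in the
order in which the knot runs through them. The $j$-th strands of $D$ and $E$ are
then graphs $x=d_j(t)$ and $x=e_j(t)$, vertical near their ends, with
\begin{equation}
d_j(1)=d_{j+1}(0),\qquad e_j(1)=e_{j+1}(0).
\label{close}
\end{equation}

Let $a_k$ be the label of the overstrand at the $k$-th crossing of $D$. Each
factor $\sigma_1\cdots\sigma_{n-1}$ shifts the strands of $E$ cyclically by one
place. So in a block of $n$ consecutive factors, every strand has a turn in the
rightmost position. Since $E$ contains $c$ disjoint blocks, there are levels
$0<t_1<\cdots<t_c<1$ such that strand $a_k$ of $E$ is rightmost at level $t_k$:
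\begin{equation}
e_{a_k}(t_k)>e_j(t_k)\qquad\text{for all } j\neq a_k.
\label{top}
\end{equation}
Stretch $D$ in the $t$-direction so that its $k$-th crossing lies at level
$t_k$, for every $k$, and consider the $n$ arcs
$$t\longmapsto\bigl(d_j(t),\,e_j(t),\,t\bigr).$$
By (\ref{close}) they join up to a closed curve. By (\ref{top}), at every
crossing of $D$ the overstrand has the strictly larger $y$-coordinate. The curve
is therefore embedded, and it is a closed braid with diagram $D$.

Now rotate the plane $\R^2$ by a quarter turn. The arcs become
$$t\longmapsto\bigl(e_j(t),\,-d_j(t),\,t\bigr).$$
Their diagram $E'$ consists of the graphs of the $e_j$, so it is $E$ with some
number $m$ of crossings switched. The rotation is an isotopy through closed
braids, so $E'$ and $D$ represent conjugate braids. In particular, $E'$ has
closure $K$ and writhe $w$. As all $q(n-1)$ crossings of $E$ are positive, we
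get $w=q(n-1)-2m$.
\end{proof}

\section{From crossing changes to unknotting sequences}

Suppose that a knot $K$ is the closure of an $n$-strand braid which is a product
of $w$ conjugates of generators $\sigma_i$. Then every diagram of this braid has
writhe $w$, and
\begin{equation}
g_*(K)\leq\tfrac12(1+w-n).
\label{band}
\end{equation}
Indeed, deleting these $w$ generators by $w$ saddle moves leaves the trivial
braid, whose closure bounds $n$ disjoint discs. This gives a connected oriented
surface in the $4$-ball with boundary $K$ and Euler characteristic $n-w$, namely
Rudolph's braided surface \cite{Ru1}.

\begin{proof}[Proof of the `only if' direction of Theorem~1]
Let $K$ be as above, with $u(K)=g_*(K)$. Choose a diagram of its quasipositive
braid, with $c$ crossings, and put $q=nc+1$. Go from $T(n,q)$ to $K$ by the
crossing changes of Lemma~1, one at a time, and continue to the trivial knot by
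$u(K)$ further changes. By (\ref{band}) and (\ref{milnor}), the total number of
steps is at most
$$\tfrac12\bigl(q(n-1)-w\bigr)+\tfrac12(1+w-n)
=\tfrac12(n-1)(q-1)=u(T(n,q)).$$
Along the way the unknotting number falls from $u(T(n,q))$ to $0$, and it falls
by at most one per step. Hence it falls by exactly one at every step, and we
have an unknotting sequence for $T(n,q)$ that contains $K$.
\end{proof}

\begin{remark}
The same proof works for every positive $q\geq nc$ coprime to $n$, and for every
knot having a braid diagram with $u(K)\leq\frac12(1+w-n)$, quasipositive or not.
Rudolph's slice-Bennequin inequality $g_*(K)\geq\frac12(1+w-n)$ \cite{Ru2},
which is an input in \cite{Ba}, was not needed. It follows at once from Lemma~1
and (\ref{milnor}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} S.~Baader, \emph{Unknotting sequences for torus knots},
Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 111--116;
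arXiv:0809.0183.

\bibitem{EG} J.~B.~Etnyre and M.~Golla, \emph{Symplectic hats},
J. Topol. \textbf{15} (2022), 2216--2269. Lemma numbers refer to
arXiv:2001.08978.

\bibitem{KP} P.-V.~Koseleff and D.~Pecker, \emph{Chebyshev knots},
J. Knot Theory Ramifications \textbf{20} (2011), 575--593.

\bibitem{KM} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Gauge theory for embedded
surfaces.~I}, Topology \textbf{32} (1993), 773--826.

\bibitem{La} C.~Lamm, \emph{Fourier knots}, arXiv:1210.4543.

\bibitem{Ma} V.~O.~Manturov, \emph{A combinatorial representation of links by
quasitoric braids}, European J. Combin. \textbf{23} (2002), 207--212.

\bibitem{Ru1} L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed
braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.

\bibitem{Ru2} L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness},
Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

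\bibitem{SV} M.~Soret and M.~Ville, \emph{Lissajous and Fourier knots},
arXiv:1507.00880.

\end{thebibliography}

\end{document}
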